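\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\coker}{coker}
\newcommand{\nclose}[1]{\langle\!\langle#1\rangle\!\rangle}
\newcommand{\mc}{\mathcal}
\newcommand{\abrm}{(\mc A\ast\mc B)/\nclose{r^m}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}

\begin{document}
\title[A Sharp Bound for Local Quasiconvexity]{A Sharp Bound for Local Quasiconvexity of Groups acting on Small Cancellation Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a group act, with $1$-cell stabilizers of bounded order, on a simply-connected $C(p)$ complex whose $2$-cells have bounded length and whose $1$-cells lie on at most $M$ $2$-cells. We prove that finitely generated subgroups have quasiconvex orbits when $p\geq\max\{7,M+3\}$. This bound is optimal for every $M\geq3$, and the assumption on stabilizers cannot be removed. As an application, a one-relator product $\abrm$ of coherent groups is coherent for all $m\geq7$, whatever the length of $r$.
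\end{abstract}

\maketitle

\section{Introduction}

A group is \emph{coherent} when all of its finitely generated subgroups are finitely presented, and a hyperbolic group is \emph{locally quasiconvex} when all of them are quasiconvex. The second property implies the first. McCammond and Wise showed that small cancellation groups have both properties if few $2$-cells meet along each $1$-cell \cite{MW05}. Mart\'inez-Pedroza and Wise extended their ``perimeter method'' to group actions, with the following result. The terminology is recalled in Section~\ref{sec:background}.

\begin{thm}[\cite{MPW11a}]\label{thm:old}
Let $X$ be a simply-connected, uniformly circumscribed, $M$-thin $C'(\lambda)$ complex with $6\lambda M<1$. Every subgroup of $\aut(X)$ that is finitely generated relative to $0$-cell stabilizers acts cocompactly on a quasi-isometrically embedded subcomplex.
\end{thm}

For free actions, and more generally in the absence of inversions, $3\lambda M<1$ suffices \cite{MW05,MPW11a}. The free case was refined in \cite{MW08}, where counterexamples were also given, but a gap remained. Our main result determines the exact threshold, and does not need a metric small cancellation condition.

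\begin{thm}[Locally Quasiconvex]\label{thm:main}
Let $X$ be a simply-connected, uniformly circumscribed, $M$-thin $C(p)$ complex, and suppose that
\[ p\geq\max\{7,\,M+3\}. \]
Let $\mc H$ act on $X$ with $1$-cell stabilizers of bounded order. If $\mc H$ is finitely generated relative to $0$-cell stabilizers, then it acts cocompactly on a connected and quasi-isometrically embedded subcomplex of $X$.

In particular, this holds if $X$ is $C'(\lambda)$ with $\lambda\leq\frac16$ and $\lambda(M+2)\leq1$.
\end{thm}

Inversions and infinite $0$-cell stabilizers are allowed. The assumption on $1$-cell stabilizers is automatic for subgroups of a group acting properly and cocompactly, and for subgroups of a relatively hyperbolic group acting cocompactly with finite $1$-cell stabilizers. These are the settings of the applications in \cite{MPW11a}. Nevertheless, Theorem~\ref{thm:old} makes no such assumption, and one would like to drop it. This is impossible, and so is any improvement of the bound.

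\begin{thm}[Sharpness]\label{thm:sharp}
In each case below there is a simply-connected $M$-thin complex $X$, whose $2$-cells are $p$-gons and whose pieces are single $1$-cells, and a finitely generated $\mc H<\aut(X)$ that does not act cocompactly on any connected quasi-isometrically embedded subcomplex.
\begin{enumerate}
\item\label{sharp1} $M\geq3$ and $p=\max\{6,M+2\}$. Here $\mc H$ lies in a group acting properly and cocompactly on $X$.
\item\label{sharp2} $M\geq7$ and $p=2M-4$. Here $X$ is locally finite and the stabilizers in $\mc H$ are finite, but of unbounded order.
\end{enumerate}
\end{thm}

These complexes are $C(p)$, and are $C'(\lambda)$ for every $\lambda>\frac1p$. For completely arbitrary $\mc H$, the $6$ in Theorem~\ref{thm:old} can be replaced by $3$ (Remark~\ref{rem:three}), and by~\eqref{sharp2} it cannot be replaced by anything less than $2$. We do not determine the best constant in that generality.

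The closest precedent for Theorem~\ref{thm:main} comes from negative sectional curvature \cite{Wi04,Wi08,MPW13}. It gives the same bound for proper cocompact actions on complexes whose links have girth at least $3$, that is, when every piece is a single $1$-cell. Pieces of arbitrary length are the main difficulty here. Applying Theorem~\ref{thm:main} to a Cayley complex gives:

\begin{cor}
Let $p\geq7$. A group with a finite $C(p)$ presentation in whose relators each generator occurs at most $p-3$ times in total is locally quasiconvex.
\end{cor}

For a $C'(\frac1n)$ presentation with $n\geq6$ this allows $n-2$ occurrences, where \cite{MW05} allows $n/3$.

In place of the perimeter, we bound the number of $2$-cells of a complex mapping to $X$ by the rank of its $1$-skeleton. We then show that any bound of this kind implies local quasiconvexity (Theorem~\ref{thm:criterion}). The bound is a relative of the negative immersions of Wise and of Louder and Wilton \cite{LW21}, and the criterion is in the spirit of \cite[Conj.~12.9]{Wil22}, although its hypothesis is different. The use of equivariant folding and $\ell^2$-dimension to handle torsion is taken from \cite{MPW13}.

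The criterion also applies to one-relator products. The following two statements were proved in \cite{MPW11a} for $m>3|r|$.

\begin{thm}\label{thm:products}
Let $\mc A,\mc B$ be countable groups, let $r\in\mc A\ast\mc B$ be cyclically reduced of length at least $2$, and let $m\geq7$. Then $\mc G=\abrm$ is hyperbolic relative to $\{\mc A,\mc B\}$, and every subgroup that is finitely generated relative to $\{\mc A,\mc B\}$ is relatively quasiconvex.
\end{thm}

\begin{cor}\label{cor:products}
Let $\mc G$ be as in Theorem~\ref{thm:products}.
\begin{enumerate}
\item $\mc G$ is coherent whenever $\mc A$ and $\mc B$ are.
\item\label{prod2} $\mc G$ is hyperbolic and locally quasiconvex whenever $\mc A$ and $\mc B$ are.
\end{enumerate}
\end{cor}
\begin{proof}
A finitely generated relatively hyperbolic group whose finitely generated subgroups are relatively quasiconvex inherits each of these properties from its peripheral subgroups \cite{MP12}. This settles the case of finitely generated factors. In general, a finitely generated subgroup of $\mc G$ lies in the image of $\mc G_0=(\mc A_0\ast\mc B_0)/\nclose{r^m}$ for some finitely generated $\mc A_0<\mc A$ and $\mc B_0<\mc B$. By Theorem~\ref{thm:frei}, $\mc G$ is the amalgam $\mc A\ast_{\mc A_0}\mc G_0\ast_{\mc B_0}\mc B$, so $\mc G_0$ embeds.
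\end{proof}

The exponent $7$ is optimal in Theorem~\ref{thm:products} and Corollary~\ref{cor:products}\eqref{prod2}, since $(\Z_2\ast\Z_3)/\nclose{(ab)^6}$ is virtually $\Z^2$. We do not know whether $m=6$ suffices for coherence. For locally indicable factors, coherence is known for all exponents \cite{HS20,JLS25}; our factors are arbitrary.

\section{Small cancellation background}\label{sec:background}

We follow the terminology of \cite{MW02,MPW11a}.

\begin{defn}[Complexes and actions]
Complexes are combinatorial and $2$-dimensional, with immersed attaching maps. Maps and actions are combinatorial, and $\mc H_\sigma$ is the setwise stabilizer of $\sigma$. Distances are measured in the $1$-skeleton.

A complex is \emph{$L$-circumscribed} if its boundary cycles have length at most $L$, and \emph{uniformly circumscribed} if this holds for some $L$. It is \emph{$M$-thin} if the boundary cycles traverse each $1$-cell at most $M$ times in total.

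An $\mc H$-complex is \emph{cocompact} if it has finitely many orbits of cells. The group $\mc H$ is \emph{finitely generated relative to $0$-cell stabilizers} if it is generated by a finite set together with finitely many $0$-cell stabilizers.
\end{defn}

\begin{defn}[Pieces]
A \emph{piece} is a nontrivial path that factors through boundary cycles in two ways, not related by a homeomorphism of these cycles commuting with the attaching maps. A complex is $C(p)$ if no boundary cycle is a concatenation of fewer than $p$ pieces. It is $C'(\lambda)$ if $|P|<\lambda|\partial R|$ for each piece $P$ in each boundary cycle $\partial R$. Thus $C'(\frac1{p-1})$ implies $C(p)$.
\end{defn}

We use two standard consequences of Greendlinger's lemma \cite{MW02}.

\begin{lem}\label{lem:standard}
Let $X$ be a simply-connected $C(7)$ complex. Then boundary cycles embed in $X$. Moreover, $X$ satisfies a linear isoperimetric inequality, so $X^1$ is hyperbolic if $X$ is uniformly circumscribed.
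\end{lem}

\begin{defn}[Regular complex, Near-immersion]
A complex $X$ is \emph{regular} if its boundary cycles are embedded and pairwise distinct. A map $W\to X$ to a regular complex is a \emph{near-immersion} if distinct $2$-cells of $W$ with a common $1$-cell have distinct images. In that case $W$ is regular as well.
\end{defn}

A minimal area disc diagram in a regular complex has no cancellable pair, so it is a near-immersion.

\begin{defn}[Internal $2$-cells, Arcs]
Let $W\to X$ be a near-immersion. A $1$-cell of $W$ is \emph{free} if it lies on exactly one $2$-cell, and a $2$-cell is \emph{internal} if it has no free $1$-cell. A \emph{dart} is an oriented $1$-cell, and $d(u)\leq\infty$ is the valence of the initial $0$-cell of the dart $u$. A \emph{branch point} is a $0$-cell of valence at least $3$.

A nontrivial subpath of $\partial R$ is \emph{shared} if it also lies on a $2$-cell other than $R$. Shared paths map to pieces of $X$. If $R$ is internal, the branch points on $\partial R$ cut it into \emph{arcs}. A $2$-cell containing one $1$-cell of an arc contains all of it, so each arc is shared.
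\end{defn}

\section{Quasiconvexity and counting $2$-cells}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}, and outline of the section]
Identifying $2$-cells with the same boundary cycle preserves the hypotheses and the $1$-skeleton. So by Lemma~\ref{lem:standard} we may assume that $X$ is regular. Section~\ref{sub:count} introduces the \emph{Counting hypothesis}. Theorem~\ref{thm:thin} in Section~\ref{sub:thin} shows that our action satisfies it, and Theorem~\ref{thm:criterion} in Section~\ref{sub:criterion} derives the conclusion from it.
\end{proof}

\subsection{Counting with respect to a group action}\label{sub:count}

\begin{defn}[Mass]
For an $\mc H$-set $S$ with finitely many orbits and an invariant function $w$ on $S$, put
\[ \int_S w=\sum_{\mc Hs\subset S}\frac{w(s)}{|\mc H_s|}\qquad\text{and}\qquad\|S\|=\int_S1, \]
where $1/\infty=0$. For a cocompact $\mc H$-complex $W$ whose sets of $0$-, $1$- and $2$-cells are $V,E,F$, put
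\[ \rho(W)=\|E\|-\|V\|\qquad\text{and}\qquad\chi(W)=\|F\|-\rho(W). \]
\end{defn}

If $S\to T$ is equivariant and stabilizers in $T$ are finite, the orbit-stabilizer theorem shows that $\int_Sw$ can be computed by first summing $w$ over each fiber and then integrating over $T$. Suppose that $W$ has finite $1$-cell stabilizers and no isolated $0$-cells. Then a $0$-cell has finite stabilizer exactly when it has finite valence, and hence
\begin{equation}\label{eq:darts}
\rho(W)=\int_{\text{darts }u}\Big(\frac12-\frac1{d(u)}\Big).
\end{equation}

\begin{defn}[Counting hypothesis]
Let $\mc H$ act on a regular complex $X$ with finite $1$-cell stabilizers. The action satisfies the \emph{Counting hypothesis} if there is $\theta\in(0,1)$ with the following property. Whenever $W\to X$ is an equivariant near-immersion, where $W$ is cocompact and is the union of its closed $2$-cells, the set $I(W)$ of internal $2$-cells satisfies
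\[ \|I(W)\|\leq\theta\,\rho(W). \]
\end{defn}

\begin{lem}[Comparison]\label{lem:compare}
Let $Z$ be a connected regular cocompact $\mc H$-complex with finite $1$-cell stabilizers, and let $A$ be a nonempty invariant subcomplex.
\begin{enumerate}
\item\label{cmp1} If $H_1(Z,A;\C)=0$, then $\chi(A)\leq\chi(Z)$.
\item\label{cmp2} Let $\tau$ be an invariant integer function on the $2$-cells outside $A$. Call a $1$-cell of such a $2$-cell $R$ \emph{private to $R$} if it lies neither in $A$ nor on another $2$-cell $R'$ with $\tau(R')\geq\tau(R)$. If each $2$-cell outside $A$ has a private $1$-cell, then $\chi(Z)\leq\chi(A)$.
\end{enumerate}
\end{lem}
\begin{proof}
For a $\C\mc H$-module $U$, let $\dim U$ be the von Neumann dimension of $\mc N(\mc H)\otimes_{\C\mc H}U$, see \cite[Ch.~6]{Lu02}. It is additive on direct sums, and an exact sequence $U_2\to U_1\to U_0\to0$ gives
\[ \dim U_0\leq\dim U_1\leq\dim U_0+\dim U_2. \]
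The cellular chains on the orbit of a cell $\sigma$ have dimension $1/|\mc H_\sigma|$. Thus, with $C_i=C_i(Z,A;\C)$, we have
\[ \chi(Z)-\chi(A)=\dim C_2-\dim C_1+\dim C_0. \]
The map $C_1\to C_0$ is onto because $Z$ is connected. In case \eqref{cmp1} the sequence $C_2\to C_1\to C_0\to0$ is exact, and the claim follows.

In case \eqref{cmp2}, no $1$-cell is private to two $2$-cells. Define an equivariant map $\pi\colon C_1\to C_2$ as follows. If $e$ is one of the $k$ private $1$-cells of $R$, oriented along $\partial R$, then $\pi(e)=R/k$. All other $1$-cells map to $0$. Then $\pi\partial R-R$ is a combination of $2$-cells with larger $\tau$. Since $\tau$ is bounded, $\pi\partial$ is invertible. Therefore $C_1\cong C_2\oplus\coker\partial$, and $\coker\partial$ maps onto $C_0$. So $\dim C_1\geq\dim C_2+\dim C_0$.
\end{proof}

\subsection{The counting theorem}\label{sub:thin}

\begin{thm}[Counting in thin complexes]\label{thm:thin}
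Let $p\geq7$, and let $X$ be a regular $(p-3)$-thin $C(p)$ complex. Every action on $X$ with finite $1$-cell stabilizers satisfies the Counting hypothesis.
\end{thm}

{\bf Plan:} We put weights on the corners of $W$. Each internal $2$-cell will collect at least $p$, while each branch point spends less than $p$ times its contribution to \eqref{eq:darts}. A corner's weight depends on how quickly its $2$-cell separates from all the others. The proof follows two lemmas.

\medskip
Fix $W\to X$ as in the Counting hypothesis, and note that $W$ is $(p-3)$-thin. Put
\[ \beta=\frac{p}{p-\frac23},\qquad\text{so that}\qquad1<\beta\leq\frac{21}{19}. \]

\begin{defn}[Turns, Corners, Weights]
A \emph{turn} is an unordered pair of distinct darts issuing from a branch point. Its \emph{multiplicity} is the number of $2$-cells containing both darts. A \emph{corner} is an internal $2$-cell $R$ together with a branch point on $\partial R$. It lies over a turn, and is \emph{simple} if this turn has multiplicity $1$.

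Two consecutive corners of $R$, neither of them simple, form a \emph{couple} if the arc between them, extended along $\partial R$ by one $1$-cell at each end, is not shared. A couple makes a \emph{demand} on each of its corners. If exactly one of them is at a trivalent $0$-cell, the demand is $\frac13$ on that corner and $\frac23$ on the other. Otherwise both demands are $\frac12$.

The \emph{weight} $w$ of a simple corner is $1$. The weight of any other corner is $\beta$ times the maximum of $\frac13$ and the demands made on it. The weight of a turn is the total weight of the corners over it.
\end{defn}

\begin{lem}[Weight of a $2$-cell]\label{lem:face}
The corners of an internal $2$-cell $R$ have total weight at least $p$.
\end{lem}
\begin{proof}
Choose a corner $c$ of $R$, simple if possible. Starting at $c$, write $\partial R=P_1\cdots P_k$, where each $P_i$ in turn is the longest shared concatenation of arcs that does not run past $c$. Then $k\geq p$. Assign to $P_i$ the corners on it other than its initial one.

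For $i<k$, the path $P_i$ followed by the next $1$-cell is not shared. So if $P_i$ has one assigned corner, that corner is simple. If it has two, then either one is simple or they form a couple. Otherwise it has at least three, each of weight at least $\beta/3$. In all cases $P_i$ collects at least $1$, and it collects at least $\beta$ if $R$ has no simple corner.

Finally, $P_k$ collects the weight of $c$. The total is thus at least $k$ if $c$ is simple, and at least $(k-1)\beta+\beta/3\geq p$ otherwise.
\end{proof}

\begin{lem}[Weight of a turn]\label{lem:turn}
A turn of multiplicity $\mu\geq2$ at a trivalent $0$-cell has weight at most $\beta(\mu+1)/3$. A turn of multiplicity $\mu\geq1$ at any other branch point has weight at most $b(\mu)$, where
\[ b(1)=1,\qquad b(2)=\tfrac43\beta,\qquad b(\mu)=\beta\big(\tfrac\mu2+\tfrac16\big)\ \text{ for }\mu\geq3. \]
Moreover $b(\mu)<(\mu+1)/2$ for $2\leq\mu\leq p-3$.
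\end{lem}
\begin{proof}
The bounds for $\mu\leq2$ hold because demands are at most $\frac12$ at a trivalent $0$-cell, and at most $\frac23$ elsewhere.

Let $\mu\geq3$, and assume that some corner lies over the turn. The two darts then begin two arcs, whose far endpoints we call the \emph{neighbors} of the turn. Suppose a neighbor $v'$ is trivalent. All $\mu$ $2$-cells through the turn follow the arc to $v'$, and leave $v'$ by one of two $1$-cells. If a corner over the turn is coupled along this arc, its $2$-cell is the only one of the $\mu$ to leave by its $1$-cell. Since $\mu\geq3$, \emph{at most one corner over the turn is coupled along an arc leading to a trivalent neighbor}.

At a trivalent $0$-cell, only couples with a trivalent neighbor demand more than $\frac13$. So the weight is at most $\beta(\frac\mu3+\frac26)$. At any other branch point, the weight is at most $\beta(\frac\mu2+\frac16)$ if at most one neighbor is trivalent. If both are, it is at most $\beta(\frac\mu3+\frac23)\leq\beta(\frac\mu2+\frac16)$.

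Lastly, $b(2)\leq\frac{28}{19}<\frac32$, and for $\mu\geq3$ the inequality $b(\mu)<(\mu+1)/2$ is equivalent to $\mu+1<p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
For a dart $u$, let $w(u)$ be the total weight of the turns containing $u$. Their multiplicities sum to at most $p-3$.

\emph{If $d(u)\geq4$ then $w(u)<p\big(1-\frac2{d(u)}\big)$.} Let $\mu_1,\dots,\mu_j$ be the positive multiplicities of the turns containing $u$. Then $j\leq p-3$ and $j\leq d(u)-1$. By Lemma~\ref{lem:turn},
\[ w(u)\leq\sum b(\mu_i)\leq\tfrac12(p-3+j), \]
and the second inequality is strict unless all $\mu_i=1$. If $j\leq3$, it follows that $\sum b(\mu_i)<p/2$, since $3<p/2$. If $j\geq4$, then $\frac12(p-3+j)<p\frac{j-1}{j+1}$, since this rearranges to $(j-3)(j+1)<(j-3)p$. Both $\frac12$ and $\frac{j-1}{j+1}$ are at most $1-\frac2{d(u)}$.

\emph{The three turns at a trivalent $0$-cell have total weight less than $p/2$.} Any two of their multiplicities sum to at most $p-3$. Call a turn \emph{light} if its multiplicity is at most $1$, so that its weight is at most $1$.
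\begin{itemize}
\item With no light turn, the total is at most $\frac\beta3\big(\frac32(p-3)+3\big)=\frac\beta2(p-1)<\frac p2$.
\item With one, it is at most $1+\frac\beta3(p-1)<1+\frac p3<\frac p2$.
\item With two, both of multiplicity $0$, it is at most $\frac\beta3(p-2)<\frac p2$.
\item With two, not both of multiplicity $0$, the third multiplicity is at most $p-4$. The total is at most $2+\frac\beta3(p-3)$, which is less than $\frac p2$ because $p^2-8p+8>0$.
\item With three, it is at most $3<\frac p2$.
\end{itemize}

For fixed $p$, these estimates involve only finitely many lists of multiplicities. Hence there is $\theta<1$, depending only on $p$, such that $w(u)\leq\theta p\big(1-\frac2{d(u)}\big)$ whenever $d(u)\geq4$, and such that the same holds on average over the three darts at each trivalent $0$-cell. Both sides vanish when $d(u)=2$, and $d(u)=1$ does not occur. Each corner involves two darts, so Lemma~\ref{lem:face} and \eqref{eq:darts} give
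\[ p\,\|I(W)\|\leq\int_{\text{corners}}w=\frac12\int_{\text{darts}}w(u)\leq\theta p\,\rho(W).\qedhere \]
\end{proof}

\subsection{The local quasiconvexity criterion}\label{sub:criterion}

No small cancellation is used in this subsection.

\begin{thm}[Local Quasiconvexity Criterion]\label{thm:criterion}
Let $X$ be regular, simply-connected, $L$-circumscribed and $M$-thin. Suppose that $\mc H$ acts on $X$ with $1$-cell stabilizers of order at most $K$, and that the action satisfies the Counting hypothesis.

If $\mc H$ is finitely generated relative to $0$-cell stabilizers, then $X$ has a connected, quasi-isometrically embedded, $\mc H$-cocompact subgraph.
\end{thm}

{\bf Plan:} Consider a disc diagram between a cocompact subgraph $Y$ and a path $P$. Lemma~\ref{lem:peel} says that the $2$-cells far from $P$ fall into few orbits. Lemma~\ref{lem:track} will produce many such orbits if $P$ follows a geodesic that strays far from $Y$.

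\medskip
Let $\mc H$ be generated by a finite set $S$ and the stabilizers of $v_1,\dots,v_n$. Choose a finite connected subgraph containing these $0$-cells, a $0$-cell $v$, and $Sv$. It meets its translate by each generator, so the union $Y$ of its $\mc H$-translates is a connected cocompact subgraph. Let $c$ be the number of orbits of $1$-cells of $Y$.

In the next two lemmas, $P\to X$ is a path with endpoints in $Y$, the path $Q\to Y$ has the same endpoints, and $D\to X$ is a minimal area disc diagram for $PQ^{-1}$. A \emph{gallery} is a sequence of $2$-cells in which consecutive terms share a $1$-cell. The \emph{depth} of a $2$-cell $R$ of $D$ is the least number of terms, possibly infinite, in a gallery of $D$ from $R$ to a $2$-cell containing a $1$-cell of $P$.

\begin{lem}[Peeling]\label{lem:peel}
For each $t\geq0$, the $2$-cells of $D$ of depth greater than $t$ map to at most $KL(\theta^t|P|+4c)/(1-\theta)$ orbits of $2$-cells of $X$.
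\end{lem}
\begin{proof}
\emph{Folding.} Form $Z_0$ by attaching, for each $h\in\mc H$, a copy of $D$ to $Y$ along $hQ$. It is a connected cocompact $\mc H$-complex mapping equivariantly to $X$. As $D$ is simply-connected and is attached along a connected subcomplex, $\pi_1Y\to\pi_1Z_0$ is onto.

Obtain $Z_{i+1}$ from $Z_i$ by identifying, compatibly with the map to $X$, every two closed $2$-cells that share a $1$-cell and have the same image. Two identified points are joined by a path in $Z_i$ whose image in $Z_{i+1}$ is null-homotopic. So $\pi_1Z_i\to\pi_1Z_{i+1}$ is onto.

The direct limit $Z$ is connected and cocompact, and $Z\to X$ is an equivariant near-immersion. The graph $Y$ embeds in $Z$ since it embeds in $X$, and $H_1(Z,Y;\C)=0$. By Lemma~\ref{lem:compare}\eqref{cmp1}, $\chi(Z)\geq\chi(Y)\geq-c$.

\emph{Peeling.} Let $F_0$ be the set of $2$-cells of $Z$. Given $F_t$, let $W_t$ be the union of its closed $2$-cells, and let $F_{t+1}\subset F_t$ consist of the $2$-cells having no $1$-cell that is free in $W_t$ and lies outside $Y$. Put $f_t=\|F_t\|$.

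Suppose $W_t$ is nonempty. Lemma~\ref{lem:compare}\eqref{cmp2} applies with $A=W_t$ and $\tau=s$ on $F_s\setminus F_{s+1}$. It gives $\chi(W_t)\geq\chi(Z)\geq-c$, that is, $\rho(W_t)\leq f_t+c$. A member of $F_{t+1}$ that is not internal in $W_t$ has a free $1$-cell in $Y$, and there are at most $c$ orbits of these. By the Counting hypothesis,
\begin{equation}\label{eq:recursion}
f_{t+1}\leq c+\|I(W_t)\|\leq\theta f_t+2c.
\end{equation}
The outer inequality is trivial when $W_t$ is empty.

\emph{A $2$-cell of $D$ of depth greater than $t$ maps into $F_t$.} This is clear for $t=0$. If $R$ has depth greater than $t+1$, each of its $1$-cells lies on $Q$ or on another $2$-cell $R'$ of depth greater than $t$. By induction $R$ and $R'$ map into $F_t$, and their images are distinct even in $X$. So $R$ maps into $F_{t+1}$.

\emph{Conclusion.} At most $|P|$ $2$-cells of $D$ have depth $1$, so $f_0\leq f_1+|P|$. With \eqref{eq:recursion} this gives $f_0\leq(|P|+2c)/(1-\theta)$, and then
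\[ f_t\leq\theta^tf_0+\frac{2c}{1-\theta}\leq\frac{\theta^t|P|+4c}{1-\theta}. \]
Stabilizers of $2$-cells have order at most $KL$, so $F_t$ has at most $KLf_t$ orbits.
\end{proof}

\begin{lem}[Crossing gallery]\label{lem:track}
Let $g\colon X^0\to\Z$ be $1$-Lipschitz, and say that a $1$-cell \emph{crosses} if $g$ takes the values $0$ and $1$ at its endpoints. Suppose that exactly one $1$-cell $x$ of $P$ crosses, and that its image is not in $Y$. Then there is a gallery in $D$ from $x$ to a $1$-cell of $Q$, each of whose $2$-cells contains a crossing $1$-cell.
\end{lem}
\begin{proof}
Consider the incidence graph between the $2$-cells of $D$ and its crossing $1$-cells. Each $2$-cell has even valence. A $1$-cell has odd valence exactly when the boundary cycle of $D$ traverses it once, as is the case for $x$. The component of $x$ contains a second vertex of odd valence, and this must be a $1$-cell of $Q$.
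\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $Y_0=Y$, and let $Y_{k+1}$ be the union of $Y_k$ with all closed $2$-cells having a $1$-cell in $Y_k$. Each $Y_k$ is connected, and is cocompact because $X$ is thin. The \emph{height} $h(\sigma)$ of a cell is the least $k$ with $\sigma\subset Y_k$. Height is $\mc H$-invariant, and $h(e)\leq h(R)\leq h(e)+1$ when $e\subset\partial R$. Each $0$-cell of $Y_k$ is joined to $Y$ by a path in $Y_k$ of length at most $kL$.

Let $\gamma$ be a geodesic with endpoints in $Y$, starting at $y$. For a $1$-cell $x$ of $\gamma$ with initial point $x_0$, let $g(v)=\operatorname{dist}(y,v)-\operatorname{dist}(y,x_0)$. Then $x$ is the only crossing $1$-cell of $\gamma$, so Lemma~\ref{lem:track} with $P=\gamma$ shows that $h(x)$ is finite. Now choose $x$ of maximal height $n$, and assume $n\geq1$. We bound $n$ independently of $\gamma$.

\emph{Shortening the path.} We use a device from the usual proof of the Morse lemma. Let $\gamma'$ be the subpath of $\gamma$ extending $3nL$ beyond $x$ in each direction, or to the end of $\gamma$ if that comes first. Join each endpoint of $\gamma'$ that is not an endpoint of $\gamma$ to $Y$ by a path of length at most $nL$. On these added paths $|g|\geq2nL$. The resulting path $P$ has $|P|\leq8nL+1$, and $x$ is its only crossing $1$-cell.

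\emph{Counting heights.} Choose $Q$ and $D$ for this $P$, and take the gallery given by Lemma~\ref{lem:track}. Its first $2$-cell has height at least $n$ and its last has height $1$. So each of $1,\dots,n$ is the height of a $2$-cell in the gallery.

Let $1\leq t\leq n$, and let $R$ be a $2$-cell in the gallery of depth at most $t$. It is joined to a $1$-cell $e$ of $P$ by a gallery with at most $t$ terms. Since $g$ vanishes at a $0$-cell of $R$, we have $|g|\leq tL$ on $e$. So $e$ is one of at most $2tL$ $1$-cells of $\gamma'$. Also $h(e)-t<h(R)\leq h(e)+t$. Such $2$-cells therefore account for at most $4Lt^2$ heights.

The remaining heights are attained at depth greater than $t$, and distinct heights give distinct orbits. By Lemma~\ref{lem:peel},
\[ n\leq4Lt^2+\frac{KL}{1-\theta}\big(\theta^t(8nL+1)+4c\big). \]
For $t=\lceil n^{1/3}\rceil$ the right side is $O(n^{2/3})$. Hence $n\leq N$ for some $N=N(K,L,c,\theta)$.

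\emph{Conclusion.} Every geodesic of $X$ with endpoints in $Y$ lies in $Y_N$. It follows that distances in $Y_N$ exceed those in $X$ by at most $4NL$. The $1$-skeleton of $Y_N$ is the required subgraph.
\end{proof}

\section{Applications to one-relator products}\label{sec:products}

\subsection{Background on one-relator products}

Let $\mc G=\abrm$ be as in Theorem~\ref{thm:products}. Replacing $r$ by a root and increasing $m$, we assume that $r$ is not a proper power. We need the Freiheitssatz, and the description of relative quasiconvexity used in \cite{MPW11a}.

\begin{thm}[\cite{Ho89}]\label{thm:frei}
If $m\geq5$, then $\mc A$ and $\mc B$ embed in $\mc G$.
\end{thm}

A graph is \emph{fine} if each edge lies in finitely many circuits of each length. A countable group acting cocompactly, with finite edge stabilizers, on a connected fine hyperbolic graph $\Gamma$ is hyperbolic relative to representatives of the vertex stabilizers \cite{Bo12}.

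\begin{thm}[\cite{MPW11b}]\label{thm:relqc}
In this situation, a subgroup is relatively quasiconvex if and only if it acts cocompactly on a nonempty, connected, quasi-isometrically embedded subgraph of $\Gamma$.
\end{thm}

\subsection{The complex $X$}

Let $T$ be the Bass--Serre tree of $\mc A\ast\mc B$. An \emph{axis} is the axis of a conjugate of $r$. The stabilizer of an oriented axis is generated by a translation of length $|r|$. By Theorem~\ref{thm:frei}, $\mc R=\nclose{r^m}$ acts freely on $T$. Let $X^1=\mc R\backslash T$. For each $\mc R$-orbit of axes, attach a $2$-cell along the image of a segment of length $m|r|$ in one of them.

\begin{prop}\label{prop:X}
The complex $X$ is simply-connected, regular, $m|r|$-circumscribed and $|r|$-thin, and its pieces have length at most $|r|$. The group $\mc G$ acts cocompactly on $X$, freely on darts and transitively on $2$-cells. The graph $X^1$ is fine and hyperbolic.
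\end{prop}
\begin{proof}
We have $\pi_1X^1=\mc R$, which is generated by the conjugates of $r^m$. So $X$ is simply-connected. Since edge stabilizers in $T$ are trivial, each edge lies on at most $|r|$ axes.

If two axes share $|r|+1$ consecutive edges, their generating translations in a common direction both send the first edge to the last. These translations are then equal, and so are the axes. A piece lifts to a segment in two distinct axes, so it has length at most $|r|$. Hence $X$ is $C(7)$, and boundary cycles embed by Lemma~\ref{lem:standard}. They are distinct because distinct axes have bounded overlap. Thus $X$ is regular, and the action of $\mc G$ on $X^1$ extends to $X$.

By Lemma~\ref{lem:standard}, $X^1$ is hyperbolic, and a circuit of length $n$ bounds a diagram with $O(n)$ $2$-cells. This diagram is a topological disc, so any two of its $2$-cells are joined by a gallery. As $X$ is thin, only finitely many such circuits pass through a given $1$-cell.
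\end{proof}

\subsection{Proof of Theorem~\ref{thm:products}}

Here the thinness of $X$ grows with $|r|$, so we count in a different way. Counting $2$-cells through extremal positions comes from the proofs of the $w$-cycles theorem \cite{HW16,LW17}. Our positions are chosen lexicographically, as in the classical proof that a primitive word has an unbordered conjugate.

\begin{prop}\label{prop:marks}
The action of any $\mc H<\mc G$ on $X$ satisfies the Counting hypothesis with $\theta=6/m$.
\end{prop}
\begin{proof}
For each dart $u$ of $X$, linearly order the darts issuing from its terminal $0$-cell. Since $\mc G$ acts freely on darts, this can be done $\mc G$-invariantly. Two oriented $2$-cells whose boundary cycles traverse $u$ eventually diverge, and we compare them by the darts they take on first diverging. This is a linear order on the finite set of oriented $2$-cells through $u$. If two oriented $2$-cells follow a common path, they compare in the same way at each of its darts.

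Fix a dart $u_0$ lying on a $2$-cell, and let $\vec R_0$ be the greatest oriented $2$-cell through $u_0$. A \emph{mark} is a $\mc G$-translate of the pair $(\vec R_0,u_0)$. An oriented $2$-cell has either no marks, or $m$ marks spaced $|r|$ apart. Each $2$-cell has marks in at least one of its orientations.

Let $W\to X$ be as in the Counting hypothesis, and pull the marks back to the internal $2$-cells of $W$. Send a mark $(\vec R,u)$ to the first dart of the oriented arc of $\vec R$ that contains $u$. This dart issues from a branch point, and it determines the oriented arc.

We claim that this equivariant map is injective. An arc is shared, so it has length at most $|r|$ and contains at most one mark of $\vec R$. If distinct $\vec R,\vec R'$ had marks $u,u'$ on the same oriented arc, their images in $X$ would be distinct. The first would be the greater at $u$ and the second the greater at $u'$, which is impossible.

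Since $\frac12-\frac1d\geq\frac16$ for $d\geq3$, Equation~\eqref{eq:darts} now gives
\[ m\,\|I(W)\|\leq\|\{u:d(u)\geq3\}\|\leq6\rho(W).\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:products}]
The $0$-cell stabilizers of $X$ are the conjugates of $\mc A$ and $\mc B$. So $\mc G$ is hyperbolic relative to $\{\mc A,\mc B\}$ by Proposition~\ref{prop:X}, and finite generation of a subgroup relative to $\{\mc A,\mc B\}$ means finite generation relative to $0$-cell stabilizers. As $6/m<1$, Proposition~\ref{prop:marks} and Theorems~\ref{thm:criterion} and~\ref{thm:relqc} complete the proof.
\end{proof}

\section{Sharpness}\label{sec:sharp}

In the examples below the links are simplicial graphs, so pieces are single $1$-cells. When $p\geq7$ the complex is hyperbolic. A group acting properly and cocompactly on a connected quasi-isometrically embedded subcomplex is then a hyperbolic group. In particular it is finitely presented, and its finite subgroups have bounded order.

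\subsection{The bound on $p$}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\eqref{sharp1}]
For $M=3,4$, take the spine of the figure-eight knot complement dual to its decomposition into two regular ideal tetrahedra. Its universal cover is a $3$-thin complex of hexagons with links $K_4$. The fiber subgroup is finitely generated and exponentially distorted, so it serves as $\mc H$.

For $M\geq5$ and $p=M+2$, let $\mc W$ be the Coxeter group on $s_0,\dots,s_M$ whose diagram is a path with labels $p,3,\dots,3$. The generators other than $s_0$, $s_1$, $s_2$ respectively generate the finite groups $S_{M+1}$, $\Z_2\times S_M$ and $D_p\times S_{M-1}$, where $|D_p|=2p$. These form a triangle of groups with colimit $\mc W$. Its development is the barycentric subdivision of a simply-connected complex $X$ of $p$-gons with links $K_{M+1}$, one of the Gromov polyhedra of \cite{Ha91}. This complex is $M$-thin and CAT(0), and $\mc W$ acts properly and cocompactly, with
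\[ (M+1)!\,\chi(\mc W)=1-\frac{M+1}2+\frac{M(M+1)}{2p}=\frac1{M+2}>0. \]
Hence $b_2^{(2)}(\mc W)>0$.

Fisher, Linton and S\'anchez-Peralta proved that a finitely generated virtually RFRS group of rational cohomological dimension at most $2$ is coherent if and only if $b_2^{(2)}=0$ \cite{FLS26}. Coxeter groups are virtually special \cite{HW10}, hence virtually RFRS. So $\mc W$ has a finitely generated subgroup that is not finitely presented, and we take its image in $\aut(X)$ as $\mc H$. The kernel of the action is finite, so $\mc H$ is not finitely presented either.
\end{proof}

\subsection{The hypothesis on stabilizers}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\eqref{sharp2}]
Let $k=M-3$, so that $p=2k+2$. We construct a complex of finite groups in the sense of \cite[Ch.~III.$\mc C$]{BH99}.

\emph{A finite group.} For large $N$, the alternating group $\mc S$ of degree $N$ is generated by an involution $s$ and an element $x$ of order $3$ \cite{Mi01}. As $\mc S$ is simple, it is also generated by $x$ and $sxs$. So $x$ moves at least $N/2$ points, and its cycles generate an elementary abelian $3$-group $\mc E$ of rank at least $N/6$. Taking $N$ large, choose $x'\in\mc E\setminus\langle x\rangle$ and elements $c_1,\dots,c_k\in\mc E$ in distinct cosets of $\langle x,x'\rangle$.

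\emph{The complex of groups.} Take $0$-cells $v_n$ for $n\geq0$, and $1$-cells $a_n,b_n$ from $v_{n-1}$ to $v_n$ for $n\geq1$. For $n\geq2$ attach a $p$-gon $R_n$ along
\[ (a_{n-1}^{-1}b_{n-1})^k\,a_nb_n^{-1}. \]
Let $\mc U_n\cong\Z_3^n$ have basis $z_1,\dots,z_n$. The local groups are $\mc U_n\times\mc S$ at $v_n$, $\mc U_{n+1}$ at $a_n$ and $b_n$, and $\mc U_n$ at $R_n$. The maps from $2$-cell groups to $1$-cell groups are the inclusions. All maps to the group at $v_n$ are restrictions of the injection
\[ \psi_n\colon\mc U_{n+2}\to\mc U_n\times\mc S,\qquad\psi_n|_{\mc U_n}=\mathrm{id},\quad z_{n+1}\mapsto x,\quad z_{n+2}\mapsto x'. \]
Each corner at $v_n$ is read from an $a$ to a $b$, and is given a twisting element as follows.
\begin{center}
\begin{tabular}{lll}
$2$-cell & corners at $v_n$ & twisting elements\\ \hline
$R_n$ & one from $a_n$ to $b_n$ & $s$\\
$R_{n+1}$ & $k-1$ from $a_n$ to $b_n$ & $c_1,\dots,c_{k-1}$\\
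$R_{n+1}$ & one from $a_{n+1}$ to $b_n$, one from $a_n$ to $b_{n+1}$ & $1$\\
$R_{n+2}$ & $k$ from $a_{n+1}$ to $b_{n+1}$ & $c_1,\dots,c_k$
\end{tabular}
\end{center}
Each twisting element centralizes the image of its $2$-cell group. There is no further condition in dimension $2$.

\emph{The links.} Write $\mc G_\sigma$ for the image of a local group in $\mc U_n\times\mc S$. In the link over $v_n$, a corner of $R$ from $a$ to $b$ with twisting element $z$ contributes an edge from $g\mc G_a$ to $gz\mc G_b$ for each coset $g\mc G_R$. So the link is bipartite. It has no double edges, for two reasons. First, corners from the same $a$ to the same $b$ have distinct double cosets $\mc G_az\mc G_b$, by the choice of the $c_i$ and because $s\notin\mc E$. Second, $\mc G_R=\mc G_a\cap z\mc G_bz^{-1}$ at each corner. For $R_n$ this says that $\langle x\rangle\cap\langle sxs\rangle=1$, and for the other corners $\mc G_R$ is one of the two groups being intersected.

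With regular Euclidean $p$-gons the complex of groups is therefore nonpositively curved, and so is developable \cite[Thm.~III.$\mc C$.4.17]{BH99}. Its fundamental group $\mc G$ acts properly on a simply-connected locally finite complex $X$ of $p$-gons with simplicial links. A $1$-cell over $a_n$ or $b_n$ lies on $k$ lifts of $R_{n+1}$ and on at most $3$ lifts of $R_n$. So $X$ is $M$-thin.

\emph{Finite generation.} Use the $a_n$ as a maximal tree. Then $\mc G$ is generated by the $0$-cell groups and by elements $t_n$ corresponding to the $b_n$, where
\[ \psi_{n-1}(z)=\psi_n(z)\text{ via }a_n,\qquad t_n\psi_n(z)t_n^{-1}=\psi_{n-1}(z)\text{ via }b_n \]
for $z\in\mc U_{n+1}$. Let $\mc G_n$ be generated by the groups at $v_0,\dots,v_n$ and by $t_1,\dots,t_n$. Let $n\geq2$, and regard $x$ and $s$ as elements of the group at $v_n$. The first relation gives $\mc U_n\times\langle x\rangle<\mc G_{n-1}$. The relation from $R_n$ gives $st_n^{-1}\in\mc G_{n-1}$. Conjugating $\psi_{n-1}(z_{n+1})$ by this element shows that $sxs\in\mc G_{n-1}$. So $\mc G_{n-1}$ contains the whole group at $v_n$, and hence also $t_n$. By induction $\mc G=\mc G_1$, which is finitely generated.

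The image $\mc H$ of $\mc G$ in $\aut(X)$ is a quotient by a finite kernel. It is finitely generated and has finite subgroups of unbounded order, as required.
\end{proof}

\begin{rem}[Arbitrary stabilizers]\label{rem:three}
Theorem~\ref{thm:old} holds when $M\geq2$ and $3\lambda M\leq1$. This is the argument of \cite{MPW11a} for actions without inversions, after a subdivision. Subdividing every $1$-cell preserves the hypotheses and removes the inversions of $\mc H$. We may also assume $X$ is regular.

For a connected cocompact subcomplex $Y$, let $E$ be its number of orbits of $1$-cells, and $\Sigma$ its number of orbits of pairs $(R,e)$ with $e\subset\partial R$ and $R\subset Y$. Then $ME-\Sigma\geq0$. Suppose that $R\not\subset Y$, and that $\partial R$ lies in $Y$ apart from a path $S$ made of at most three pieces. The image $\Delta$ of $\mc H_R$ in $\aut(\partial R)$ acts freely on the $1$-cells of $\partial R$, and preserves the set of those outside $Y$. So adding $\mc HR$ raises $\Sigma$ by $|\partial R|/|\Delta|$, and raises $E$ by at most $|S|/|\Delta|$. Since $M|S|<|\partial R|$, the integer $ME-\Sigma$ decreases.

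The process therefore ends with a subcomplex admitting no such $R$. In a simply-connected, uniformly circumscribed $C'(\frac16)$ complex, a connected subcomplex with this property is quasi-isometrically embedded \cite[\S2]{MPW11a}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Bo12} B.~H. Bowditch. Relatively hyperbolic groups. \emph{Internat. J. Algebra Comput.}, 22(3):1250016, 2012.

\bibitem{BH99} M.~R. Bridson and A.~Haefliger. \emph{Metric spaces of non-positive curvature}. Springer, 1999.

\bibitem{FLS26} S.~P. Fisher, M.~Linton, and P.~S\'anchez-Peralta. Coherent RFRS groups. arXiv:2603.16763.

\bibitem{Ha91} F.~Haglund. Les poly\`edres de Gromov. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 313:603--606, 1991.

\bibitem{HW10} F.~Haglund and D.~T. Wise. Coxeter groups are virtually special. \emph{Adv. Math.}, 224:1890--1903, 2010.

\bibitem{HW16} J.~Helfer and D.~T. Wise. Counting cycles in labeled graphs: the nonpositive immersion property for one-relator groups. \emph{Int. Math. Res. Not.}, 2016.

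\bibitem{Ho89} J.~Howie. The quotient of a free product of groups by a single high-powered relator. I. Pictures. Fifth and higher powers. \emph{Proc. London Math. Soc.}, 59:507--540, 1989.

\bibitem{HS20} J.~Howie and H.~Short. Coherence and one-relator products of locally indicable groups. arXiv:2001.01627.

\bibitem{JLS25} A.~Jaikin-Zapirain, M.~Linton, and P.~S\'anchez-Peralta. Group pairs, coherence and Farrell--Jones Conjecture for $K_0$. arXiv:2510.23518.

\bibitem{LW17} L.~Louder and H.~Wilton. Stackings and the $W$-cycles conjecture. \emph{Canad. Math. Bull.}, 60:604--612, 2017.

\bibitem{LW21} L.~Louder and H.~Wilton. Uniform negative immersions and the coherence of one-relator groups. arXiv:2107.08911.

\bibitem{Lu02} W.~L\"uck. \emph{$L^2$-invariants: theory and applications to geometry and $K$-theory}. Springer, 2002.

\bibitem{MP12} E.~Mart\'inez-Pedroza. On quasiconvexity and relatively hyperbolic structures on groups. \emph{Geom. Dedicata}, 157:269--290, 2012.

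\bibitem{MPW11a} E.~Mart\'inez-Pedroza and D.~T. Wise. Local quasiconvexity of groups acting on small cancellation complexes. arXiv:1009.3407.

\bibitem{MPW11b} E.~Mart\'inez-Pedroza and D.~T. Wise. Relative quasiconvexity using fine hyperbolic graphs. \emph{Algebr. Geom. Topol.}, 11:477--501, 2011.

\bibitem{MPW13} E.~Mart\'inez-Pedroza and D.~T. Wise. Coherence and negative sectional curvature in complexes of groups. arXiv:1307.7929.

\bibitem{MW02} J.~P. McCammond and D.~T. Wise. Fans and ladders in small cancellation theory. \emph{Proc. London Math. Soc.}, 84:599--644, 2002.

\bibitem{MW05} J.~P. McCammond and D.~T. Wise. Coherence, local quasiconvexity, and the perimeter of 2-complexes. \emph{Geom. Funct. Anal.}, 15:859--927, 2005.

\bibitem{MW08} J.~P. McCammond and D.~T. Wise. Locally quasiconvex small-cancellation groups. \emph{Trans. Amer. Math. Soc.}, 360:237--271, 2008.

\bibitem{Mi01} G.~A. Miller. On the groups generated by two operators. \emph{Bull. Amer. Math. Soc.}, 7:424--426, 1901.

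\bibitem{Wil22} H.~Wilton. Rational curvature invariants for 2-complexes. arXiv:2210.09853.

\bibitem{Wi04} D.~T. Wise. Sectional curvature, compact cores, and local quasiconvexity. \emph{Geom. Funct. Anal.}, 14:433--468, 2004.

\bibitem{Wi08} D.~T. Wise. Nonpositive sectional curvature for $(p,q,r)$-complexes. \emph{Proc. Amer. Math. Soc.}, 136:41--48, 2008.

\end{thebibliography}

\end{document}
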